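\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inprod}[1]{\langle #1\rangle}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\brd}{\mathbb{R}^d}
\newcommand{\bzd}{\mathbb{Z}^d}
\newcommand{\btd}{\mathbb{T}^d}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\inject}{\hookrightarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
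\newtheorem*{rems}{Remarks}
\newtheorem{ex}[prop]{Example}

\begin{document}
\title{Optimal Norm Control in Besov and Bessel Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Besov and Bessel potential algebras of order $r$ over a Banach algebra with a bounded $d$-parameter automorphism group are known to be inverse-closed. We determine the worst possible size of the inverse. If an element has smooth norm at most $1$ and its inverse has norm at most $1/\delta$ in the ambient algebra, then the smooth norm of the inverse is $O(\delta^{-\max(2,r+1)})$, with an additional power of $\log(1/\delta)$ for $r=1$. The bound is optimal for all parameters. It proves and improves an estimate conjectured by Gr\"ochenig and Klotz, and it extends to a larger class of smoothness spaces. As an application we show that weighted Schur algebras admit polynomial norm control in $\mB(\ell^q)$, which answers a question of Shin and Sun.
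\end{abstract}
\maketitle

\section{Introduction}

This paper is about the size of inverses in smooth subalgebras of a Banach algebra $\mA$. A subalgebra $X$ is \emph{inverse-closed} in $\mA$ if it contains the inverse of each of its elements that is invertible in $\mA$. It admits \emph{norm control} if, in addition, the function
\begin{equation}\label{eq:control}
\Phi_X(\delta)=\sup\{\norm{a^{-1}}_X\colon \norm{a}_X\le 1,\ \norm{a^{-1}}_\mA\le 1/\delta\}
\end{equation}
is finite for all $\delta>0$. The second property is strictly stronger. The algebra of absolutely convergent Fourier series is inverse-closed in $C(\mathbb T)$ by Wiener's Lemma, but it has no norm control \cite{Nik99}. For $C^1(\mathbb T)$, on the other hand, the quotient rule gives $\Phi_X(\delta)\ls\delta^{-2}$.

The basic noncommutative example is Jaffard's theorem \cite{Jaf90} that polynomial off-diagonal decay of a matrix passes to its inverse. Gr\"ochenig and Klotz \cite{GK10} interpreted such decay as smoothness with respect to an automorphism group, and this led to the following general result.

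\begin{theo}[Klotz \cite{Klo12}]
Let $\mA$ be a Banach algebra with a bounded $d$-parameter automorphism group $\Psi$, and let $r>0$, $1\le p\le\infty$. The Besov space $\Lambda^p_r(\mA)$ is an inverse-closed subalgebra of $\mA$. If $\Psi$ is a $C_w$-group, then so is the Bessel potential space $\mP_r(\mA)$.
\end{theo}

The best quantitative versions that we know of are in \cite{GK14}. There it is shown that, as $\delta\to0$,
\begin{enumerate}
\item $\Phi_X(\delta)\ls\delta^{-k-1}$ for the domain of the $k$th power of a derivation,
\item $\Phi_X(\delta)\ls\delta^{-\lfloor r\rfloor-2}$ for $X=\Lambda^p_r(\mA)$,
\item $\Phi_X(\delta)\ls\delta^{-3}$ for $X=\mP_r(\mA)$ and $r<1$. For larger $r$ the exponent obtained grows exponentially with $r$.
\end{enumerate}
The introduction of \cite{GK14} displays the exponent $r+1$ as the general pattern, but its theorems establish this only in case (1). For Bessel algebras the authors conjecture that the correct behavior is $\delta^{-r-2}$ \cite[Section 2.3]{GK14}.

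We find the exact order. For $\kappa\ge1$ put
\begin{equation}\label{eq:g}
g_{p,r}(\kappa)=\begin{cases}1,&0<r<1,\\ (1+\log\kappa)^{1-1/p},&r=1,\\ \kappa^{r-1},&r>1.\end{cases}
\end{equation}

\begin{theo}
Under the hypotheses of Klotz's theorem let $X=\Lambda^p_r(\mA)$, or let $X=\mP_r(\mA)$ and $p=\infty$. If $a\in X$ is invertible in $\mA$ and $\kappa=\norm a_\mA\norm{a^{-1}}_\mA$, then
\begin{equation}\label{eq:intro}
\norm{a^{-1}}_X\le C\,g_{p,r}(\kappa)\,\norm{a^{-1}}_\mA^2\,\norm a_X .
\end{equation}
In particular, $\Phi_X(\delta)\ls\delta^{-2}g_{p,r}(1/\delta)$ as $\delta\to0$. For $\mA=C(\btd)$ and for $\mA=\mB(\ell^2(\bzd))$ the reverse inequality holds as well, for all $d$, $p$ and $r$.
\end{theo}

This improves (2) for every $r\ge1$ and (3) for every $r>0$. The conjectured inequality is true, but it is never sharp. Moreover, \eqref{eq:intro} is linear in the smooth norm $\norm a_X$, and the remaining factors involve only the norm of $\mA$. We prove \eqref{eq:intro} for every smoothness space defined by an elliptic symbol and a bimodule of sequences (Theorem~\ref{thm:main}), so the qualitative theorem is extended too.

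The proof starts from the second order quotient rule
\[
\Delta_t(a^{-1})=-a^{-1}\Delta_t(a)a^{-1}+a^{-1}\Delta_t(a)\,a^{-1}\Delta_t(a)\,\psi_t(a^{-1}),
\]
which is used in \cite{Klo12,GK14} for Bessel algebras of order $r<1$. In those papers higher orders are reached by iteration, and this is where powers of $\delta$ are lost. We show that for every $r$ the quadratic term is a polynomial in $t$ up to an error of order larger than $r$, and that the error is uniformly bounded at a suitable length scale. A Littlewood-Paley block of high frequency does not see the polynomial. Hence the block of $a^{-1}$ equals $-a^{-1}(\text{block of }a)\,a^{-1}$ up to a summable remainder.

These ideas have commutative ancestors: Moser's tame estimates \cite{Mos66}, the pointwise smoothness classes of Calder\'on and Zygmund \cite{CZ61}, and Bony's paralinearization \cite{Bon81}. For $\mP_r(L^\infty(\brd))$ the product estimate in Theorem~\ref{thm:main} is the endpoint Kato-Ponce inequality of Bourgain and Li \cite{BL14}. Composition estimates on quantum Besov spaces are studied in \cite{McD23,CH26}.

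For matrices, polynomial norm control is known for the Jaffard and Beurling algebras and for the algebras of convolution-dominated matrices \cite{GK14,SS19,FS20}. Shin and Sun \cite[Section 4]{SS19b} asked whether it holds for the weighted Schur algebras in $\mB(\ell^q)$. Theorem~\ref{thm:schur} gives a positive answer, with the optimal exponent when $q=2$ and the decay is fast enough.

Section~\ref{sec:resources} fixes the notation and introduces the matrix algebras. In Section~\ref{sec:smooth} we define the smoothness spaces, prove the upper and the lower bounds, and turn to matrices. The two longer proofs are given in the appendices.

\section{Resources}\label{sec:resources}

\subsection{Notation}
Banach algebras are complex and unital, with $\norm{ab}\le\norm a\norm b$ and $\norm{1}=1$. A norm without subscript is the norm of $\mA$. We write $\abs x$ and $\abs x_\infty$ for the Euclidean and the maximum norm on $\brd$, and $\mathbf e_1,\dots,\mathbf e_d$ for the unit vectors. Further, $x_+=\max(x,0)$, $1/p+1/p'=1$, and $\hat f(\xi)=\mF f(\xi)=\int f(t)e^{-2\pi i\xi\cdot t}\,dt$.

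The relation $f\ls g$ means $f\le Cg$, and $f\asymp g$ means $f\ls g\ls f$. Constants may depend on the dimension, on the parameters of the spaces (including the symbol $m$ and the cutoff $\theta$ below), and on the bound $M_\Psi$ of the group. They do not depend on anything else.

\subsection{Examples of Matrix Algebras}\label{sec:matrices}
Matrices are indexed by $\bzd$. For $q<\infty$ let $\mB_q=\mB(\ell^q(\bzd))$, and let $\mB_\infty$ consist of the matrices that are bounded on $\ell^\infty$, i.e., of the transposes of the elements of $\mB_1$. The norm of $\mB_q$ is $\norm\cdot_{q\to q}$. A Banach space operator is invertible if and only if its adjoint is, so a matrix that is invertible on $\ell^\infty$ is invertible in $\mB_\infty$.

For $1\le p\le\infty$ and $r\ge0$ the \emph{Schur norm} $\norm A_{\mS^p_r}$ is the supremum of the $\ell^p$-norms of all rows and all columns of the matrix $\bigl((1+\abs{k-l})^rA(k,l)\bigr)$. We abbreviate $\mS=\mS^1_0$. Then $\mS=\mB_1\cap\mB_\infty$ and $\norm A_{q\to q}\le\norm A_\mS$ for all $q$. If $r>d/p'$, then $\mS^p_r$ is an inverse-closed subalgebra of $\mB_2$ \cite{Sun05}. The case $p=\infty$ is the Jaffard algebra.

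A matrix has \emph{bandwidth} $W\in\bn$ if its entries vanish for $\abs{k-l}_\infty>W$. We write $A^W$ for the matrix obtained from $A$ by deleting these entries.

\begin{lem}\label{lem:matrix}
Let $1\le p,q_1,q_2\le\infty$ and $r\ge0$.
\begin{enumerate}
\item If $B$ has bandwidth $W$, then
\[
\norm B_{q_2\to q_2}\ls W^{d\abs{1/q_1-1/q_2}}\norm B_{q_1\to q_1},\qquad
\norm B_{\mS^p_r}\ls W^{r+d(1/p-1/2)_+}\norm B_{2\to2}.
\]
\item If $s=r-d/p'>0$, then $\norm A_\mS\ls\norm A_{\mS^p_r}$ and $\norm{A-A^W}_\mS\ls W^{-s}\norm A_{\mS^p_r}$.
\item $\norm{B_1\cdots B_n}_{\mS^p_r}\le n^r\sum_{i=1}^n\norm{B_i}_{\mS^p_r}\prod_{j\ne i}\norm{B_j}_\mS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Tile $\bzd$ by cubes of side $W$. Then $B$ is a sum of $3^d$ block diagonals, and the norm of each of them is the supremum of the norms of its blocks. On a block the two operator norms differ by a factor of at most $W^{d\abs{1/q_1-1/q_2}}$. For the second inequality, each row and column of $B$ has $O(W^d)$ nonzero entries and $\ell^2$-norm at most $\norm B_{2\to2}$.

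(2) is H\"older's inequality.

(3) Minkowski's inequality and the Schur test bound both $\norm{BC}_{\mS^p_0}$ and $\norm{CB}_{\mS^p_0}$ by $\norm B_\mS\norm C_{\mS^p_0}$. Apply this to the matrices of absolute values, and use $(1+\abs{k_1+\dots+k_n})^r\le n^r\sum_i(1+\abs{k_i})^r$.
\end{proof}

\section{Smoothness in Banach Algebras}\label{sec:smooth}

\subsection{Automorphism Groups and Littlewood-Paley Blocks}
Let $\Psi=\{\psi_t\}_{t\in\brd}$ be a group of automorphisms of $\mA$ with $M_\Psi=\sup_t\norm{\psi_t}_{\mA\to\mA}<\infty$, and put $\Delta_ta=\psi_t(a)-a$. The elements with $\norm{\Delta_ta}\to0$ as $t\to0$ form a closed subalgebra $C(\mA)$. It is inverse-closed, because
\begin{equation}\label{eq:quot}
\psi_t(a^{-1})=a^{-1}-a^{-1}\,\Delta_t(a)\,\psi_t(a^{-1}).
\end{equation}
For $K\in L^1(\brd)$ and $a\in C(\mA)$ the Bochner integral $K*a=\int K(t)\psi_{-t}(a)\,dt$ satisfies
\begin{equation}\label{eq:conv}
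\begin{gathered}
\norm{K*a}\le M_\Psi\norm K_1\norm a,\qquad \psi_t(K*a)=K(\cdot+t)*a,\\
K*(K'*a)=(K*K')*a .
\end{gathered}
\end{equation}
On $\mB_q$ and on $\mS$ we use the isometric group $\chi_t(A)(k,l)=e^{2\pi i(k-l)\cdot t}A(k,l)$. In this case $(K*A)(k,l)=\hat K(k-l)A(k,l)$.

Fix a Schwartz function $\theta$ with $\hat\theta(\xi)=1$ for $\abs\xi_\infty\le1$, $\hat\theta(\xi)=0$ for $\abs\xi_\infty\ge2$, and $0<\hat\theta<1$ in between. Set
\[
\theta_j(t)=2^{jd}\theta(2^jt),\qquad\varphi_0=\theta,\qquad\varphi_j=\theta_j-\theta_{j-1}\quad(j\ge1).
\]
For $j\ge1$ the function $\hat\varphi_j$ vanishes unless $2^{j-1}<\abs\xi_\infty<2^{j+1}$. The \emph{blocks} of $a\in C(\mA)$ are $a_j=\varphi_j*a$. They satisfy $\norm{a_j}\ls\norm a$, and $\sum_{j\le n}a_j=\theta_n*a$ converges to $a$. From $a_j=\theta_{j+1}*a_j$ and \eqref{eq:conv} we get Bernstein's inequality
\begin{equation}\label{eq:bernstein}
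\norm{D_t^\alpha\psi_t(a_j)}\le C_\alpha2^{j\abs\alpha}\norm{a_j}.
\end{equation}
The \emph{Besov space} $\Lambda^p_r(\mA)$, $r>0$, $1\le p\le\infty$, is the set of all $a\in C(\mA)$ for which
\[
\norm a_{\Lambda^p_r}=\bigl\lVert(2^{jr}\norm{a_j})_{j\ge0}\bigr\rVert_{\ell^p}
\]
is finite. By \cite[Section 3.3]{Klo12} this is the space defined by moduli of smoothness, with an equivalent norm. Clearly $\norm a\ls\norm a_{\Lambda^\infty_r}$.

\subsection{Smoothness Spaces of Order $r$}
A \emph{symbol of order} $r>0$ is a function $m\in C^\infty(\brd)$ such that
\[
\abs{m(\xi)}\ge c(1+\abs\xi)^r\quad\text{and}\quad\abs{D^\alpha m(\xi)}\le C_\alpha(1+\abs\xi)^{r-\abs\alpha}\quad\text{for all }\alpha,
\]
with some $c>0$. An example is the Bessel symbol $(1+4\pi^2\abs\xi^2)^{r/2}$. Define $K_j$ by $\hat K_j=m\hat\varphi_j$. The functions $2^{-jr}\hat K_j(2^j\cdot)$ form a bounded set in $C_c^\infty(\brd)$, and for $j\ge1$ they vanish near $0$. Therefore
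\begin{equation}\label{eq:moments}
\int\abs{K_j(t)}\abs t^\gamma\,dt\le C_\gamma2^{j(r-\gamma)}\quad(\gamma\ge0),\qquad
\int K_j(t)\,t^\alpha\,dt=0\quad(j\ge1).
\end{equation}
In the same way $\norm{\mF^{-1}(\hat\varphi_j/m)}_1\ls2^{-jr}$, so $\mG_m=\mF^{-1}(1/m)$ is integrable. Since $\hat\varphi_{j-1}+\hat\varphi_j+\hat\varphi_{j+1}=1$ on the support of $\hat\varphi_j$ (with $\varphi_{-1}=0$), these $L^1$-bounds also give
\begin{equation}\label{eq:blocks}
\norm{K_j*a}\asymp2^{jr}\norm{a_j},\qquad a\in C(\mA).
\end{equation}

\begin{defn}\label{def:E}
A Banach space $E$ of sequences $x=(x_j)_{j\ge0}$ in $C(\mA)$ is \emph{admissible} if the following inequalities hold, in the sense that a sequence belongs to $E$ whenever the bound for its norm is finite:
\begin{enumerate}
\item[(E1)] $\sup_j\norm{x_j}\le\norm x_E\le\sum_j\norm{x_j}$,
\item[(E2)] $\norm{(bx_jc)_j}_E\le\norm b\,\norm x_E\,\norm c$ for all $b,c\in C(\mA)$,
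\item[(E3)] $\norm{(0,\dots,0,x_n,x_{n+1},\dots)}_E\le\norm x_E$ for all $n$.
\end{enumerate}
The \emph{smoothness space} $\Lambda^E_m(\mA)$ consists of the $a\in C(\mA)$ with $(K_j*a)_j\in E$. Its norm is $\norm{(K_j*a)_j}_E$.
\end{defn}

By (E1) and \eqref{eq:blocks},
\begin{equation}\label{eq:sandwich}
\Lambda^1_r(\mA)\inject\Lambda^E_m(\mA)\inject\Lambda^\infty_r(\mA)\inject\mA .
\end{equation}
Convergence in $E$ implies coordinatewise convergence, so $\Lambda^E_m(\mA)$ is complete.

\begin{ex}
The choice $\norm x_E=\norm{(\norm{x_j})_j}_{\ell^p}$ gives $\Lambda^p_r(\mA)$. Further admissible norms are
\[
\sup_{I\text{ finite}}\Bigl\lVert\sum_{j\in I}x_j\Bigr\rVert\qquad\text{and}\qquad\sup_n\mathbb E\,\Bigl\lVert\sum_{j\le n}\varepsilon_jx_j\Bigr\rVert
\]
with independent random signs $\varepsilon_j$. They define spaces of Triebel-Lizorkin type.
\end{ex}

\subsubsection*{Potential spaces}
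Let $\mA'_\Psi$ be the space of all $a'\in\mA'$ such that $t\mapsto\inprod{a',\psi_t(y)}$ is continuous for every $y\in\mA$. It is invariant under the adjoints of the $\psi_t$. Of the notion of a \emph{$C_w$-group} \cite[Section 3.4]{Klo12}, \cite{Arv74} we need only two properties:
\begin{enumerate}
\item[(W1)] $\norm y=\sup\{\abs{\inprod{a',y}}\colon a'\in\mA'_\Psi,\ \norm{a'}\le1\}$ for all $y\in\mA$.
\item[(W2)] For $K\in L^1(\brd)$ and $y\in\mA$ there is an element $K*y\in\mA$ such that $\inprod{a',K*y}=\int K(t)\inprod{a',\psi_{-t}(y)}\,dt$ for all $a'\in\mA'_\Psi$.
\end{enumerate}
They hold if $\mA=C(\mA)$, and for the group $\chi$ on $\mB_2$ \cite{Klo12}. Testing against $\mA'_\Psi$ shows that \eqref{eq:conv} extends to all of $\mA$. In particular, $K*y\in C(\mA)$.

The \emph{potential space} is $\mP_m(\mA)=\mG_m*\mA$ with the norm $\norm{\mG_m*y}_{\mP_m}=\norm y$. The next proof shows that $y$ is determined by $\mG_m*y$. For the Bessel symbol we obtain the \emph{Bessel potential space} $\mP_r(\mA)$ of \cite{Klo12}.

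\begin{prop}\label{prop:potential}
Assume \textup{(W1)} and \textup{(W2)}. Let $E$ consist of the sequences $x$ in $C(\mA)$ such that $\sum_jx_j$ converges in $(\mA,\sigma(\mA,\mA'_\Psi))$ and
\[
\norm x_E=\sup_{i\le n}\Bigl\lVert\sum_{j=i}^nx_j\Bigr\rVert<\infty .
\]
Then $E$ is admissible, and $\mP_m(\mA)=\Lambda^E_m(\mA)$ with equivalent norms.
\end{prop}

\begin{proof}
By (W1) the sum of the series has norm at most $\norm x_E$. Hence the sums of a Cauchy sequence in $E$ converge in $\mA$, and it follows that $E$ is complete. (E1) and (E3) are obvious.

For (E2) we must check that $y\mapsto\inprod{a',byc}$ belongs to $\mA'_\Psi$ whenever $a'\in\mA'_\Psi$ and $b,c\in C(\mA)$. Since $\norm{b\psi_t(y)c-\psi_t(byc)}\to0$ as $t\to0$, the function $t\mapsto\inprod{a',b\psi_t(y)c}$ is continuous at $0$. Replacing $y$ by $\psi_{t_0}(y)$ gives continuity at $t_0$.

If $a=\mG_m*y$, then $\sum_{j\le n}K_j*a=\theta_n*y$. These elements have norm $\ls\norm y$, and they converge to $y$ in $\sigma(\mA,\mA'_\Psi)$ because $t\mapsto\inprod{a',\psi_{-t}(y)}$ is bounded and continuous. So $\norm a_{\Lambda^E_m}\ls\norm y$.

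Conversely, let $a\in\Lambda^E_m(\mA)$, let $y_n=\sum_{j\le n}K_j*a$, and let $y$ be the weak limit of the $y_n$. Then $\norm y\le\norm a_{\Lambda^E_m}$. By dominated convergence in (W2), $\mG_m*y_n$ tends weakly to $\mG_m*y$. On the other hand $\mG_m*y_n=\theta_n*a\to a$. Thus $a=\mG_m*y$.
\end{proof}

\subsection{Algebra Properties}
For $a\in\Lambda^\infty_r(\mA)$ and an integer $J\ge0$ we measure the oscillation of $a$ at the length scale $2^{-J}$ by
\begin{equation}\label{eq:rho}
\rho_J(a)=\sum_{j\le J}2^{j-J}\norm{a_j}+\sup_{j>J}2^{(j-J)r}\norm{a_j}.
\end{equation}
Above the frequency $2^J$ the blocks obey the product rule and the quotient rule of a derivation, up to small errors.

\begin{prop}[Linearization]\label{prop:lin}
Let $m$ be a symbol of order $r>0$. There is a $\sigma>r$, depending only on $r$, such that the following holds for all $a,b\in\Lambda^\infty_r(\mA)$ and $j>J\ge0$.
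\begin{enumerate}
\item $\norm{K_j*(ab)-(K_j*a)b-a(K_j*b)}\ls\rho_J(a)\rho_J(b)\,2^{jr}2^{-(j-J)\sigma}$.
\item If $a$ is invertible in $\mA$ and $\norm{a^{-1}}\rho_J(a)\le1$, then
\[
\norm{K_j*(a^{-1})+a^{-1}(K_j*a)a^{-1}}\ls\norm{a^{-1}}\,2^{jr}2^{-(j-J)\sigma}.
\]
\end{enumerate}
\end{prop}

The proof is given in Appendix~\ref{app:lin}. The next lemma locates a scale at which (2) applies. It is the source of the three cases in \eqref{eq:g}.

\begin{lem}\label{lem:scale}
Let $a\in\Lambda^p_r(\mA)$ be invertible in $\mA$ and $\kappa=\norm a\norm{a^{-1}}$. There is an integer $J\ge0$ with
\[
\norm{a^{-1}}\rho_J(a)\le1\quad\text{and}\quad2^{Jr}\ls g_{p,r}(\kappa)\,\norm{a^{-1}}\,\norm a_{\Lambda^p_r}.
\]
\end{lem}

\begin{proof}
After scaling we have $\norm{a^{-1}}=1$ and $\norm a=\kappa\ge1$. Write $N=\norm a_{\Lambda^p_r}$ and $g=g_{p,r}(\kappa)$. Then $N\gs\kappa$, $g\ge1$, $\norm{a_j}\ls\kappa$ and $\norm{a_j}\le N2^{-jr}$.

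Let $\Gamma\ge1$ be a constant with $\Gamma N\ge1$, to be fixed below, and let $J\ge0$ be minimal with $2^{Jr}\ge\Gamma Ng$. Then $2^{Jr}\le2^r\Gamma Ng$, and the supremum in \eqref{eq:rho} is at most $N2^{-Jr}\le1/\Gamma$. It remains to estimate
\[
\Sigma=2^{-J}\sum_{j\le J}2^j\norm{a_j}.
\]
If $r<1$, then $\Sigma\ls N2^{-Jr}\le1/\Gamma$.

If $r\ge1$, put $T=(N/\kappa)^{1/r}$. We have
\[
\sum_{2^j\le T}2^j\norm{a_j}\ls\kappa T=(N\kappa^{r-1})^{1/r}.
\]
For $r>1$ also $\sum_{2^j>T}2^j\norm{a_j}\ls NT^{1-r}=\kappa T$, and so $\Sigma\ls\Gamma^{-1/r}$.

For $r=1$ the number of indices with $T<2^j\le2^J$ is at most
\[
1+\log_2(2\Gamma\kappa g)\ls(1+\log\Gamma)(1+\log\kappa).
\]
By H\"older's inequality these indices contribute $\ls(1+\log\Gamma)Ng$ to the sum, and so $\Sigma\ls(1+\log\Gamma)/\Gamma$.

In all three cases a sufficiently large constant $\Gamma$ yields $\rho_J(a)\le1$.
\end{proof}

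We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\mA$ be a Banach algebra with a bounded $d$-parameter automorphism group, $m$ a symbol of order $r>0$, and $E$ an admissible sequence space. Then $X=\Lambda^E_m(\mA)$ is a Banach subalgebra of $\mA$ (up to an equivalent norm), and
\begin{equation}\label{eq:product}
\norm{ab}_X\ls\norm a_X\norm b+\norm a\,\norm b_X .
\end{equation}
Moreover, $X$ is inverse-closed in $\mA$. Let $1\le p\le\infty$ be such that $\norm{(\norm{x_j})_j}_{\ell^p}\le\norm x_E$ on $E$; the value $p=\infty$ is always allowed. If $a\in X$ is invertible in $\mA$ and $\kappa=\norm a\norm{a^{-1}}$, then
\begin{equation}\label{eq:main}
\norm{a^{-1}}_X\ls g_{p,r}(\kappa)\,\norm{a^{-1}}^2\,\norm a_X .
\end{equation}
In particular, this applies to $X=\Lambda^p_r(\mA)$ and, for a $C_w$-group, to $X=\mP_m(\mA)$ with $p=\infty$.
\end{thm}

\begin{proof}
The unit lies in $X$, because $K_j*1=0$ for $j\ge1$. For \eqref{eq:product} we may assume $\norm a=\norm b=1$. Then $N=\norm a_X+\norm b_X\gs1$, and we can choose $J\ge0$ with $2^{Jr}\asymp N$. By \eqref{eq:sandwich}, $\rho_J(a)\ls1$ and $\rho_J(b)\ls1$. Define $w_j$ by
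\[
K_j*(ab)=\mathbf 1_{j>J}\bigl((K_j*a)b+a(K_j*b)\bigr)+w_j .
\]
For $j\le J$ we use \eqref{eq:blocks}, and for $j>J$ we use Proposition~\ref{prop:lin}(1). This gives
\begin{equation}\label{eq:wsum}
\sum_j\norm{w_j}\ls\sum_{j\le J}2^{jr}+2^{Jr}\sum_{j>J}2^{-(j-J)(\sigma-r)}\ls2^{Jr}.
\end{equation}
Now (E1)--(E3) show that $ab\in X$ and $\norm{ab}_X\ls N$.

Next let $a\in X$ be invertible in $\mA$ and put $\beta=\norm{a^{-1}}$. By \eqref{eq:quot}, $a^{-1}\in C(\mA)$. By \eqref{eq:blocks} and the choice of $p$ we have $\norm a_{\Lambda^p_r}\ls\norm a_X$. Take $J$ from Lemma~\ref{lem:scale} and write
\[
K_j*(a^{-1})=-\mathbf 1_{j>J}\,a^{-1}(K_j*a)a^{-1}+w_j .
\]
As in \eqref{eq:wsum}, now with Proposition~\ref{prop:lin}(2), we obtain $\sum_j\norm{w_j}\ls\beta2^{Jr}$. By (E1)--(E3) the sequence $(K_j*(a^{-1}))_j$ belongs to $E$, and
\[
\norm{a^{-1}}_X\ls\beta^2\norm a_X+\beta2^{Jr}\ls g_{p,r}(\kappa)\,\beta^2\norm a_X .
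\]
The statement on potential spaces follows from Proposition~\ref{prop:potential}.
\end{proof}

\subsection{Optimality}
Let $\brd$ act on $C(\btd)$ by $\psi_tf=f(\cdot+t)$. Then $K*f$ is the usual convolution.

\begin{thm}\label{thm:sharp}
Let $\mA=C(\btd)$ or $\mA=\mB_2$, and $r>0$. If $X=\Lambda^p_r(\mA)$ with $1\le p\le\infty$, or $X=\mP_r(\mA)$ and $p=\infty$, then
\[
\Phi_X(\delta)\asymp\delta^{-2}g_{p,r}(1/\delta)\qquad(\delta\to0).
\]
If $r\ne1$, this holds for every smoothness space $\Lambda^E_m(\mA)$ of order $r$.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:main}, since $\kappa\ls1/\delta$ in \eqref{eq:control}. The map $f\mapsto(\hat f(k-l))_{k,l}$ is an isometric homomorphism from $C(\btd)$ into $\mB_2$ that intertwines the two groups. We will bound the norms of inverses from below in $\Lambda^\infty_r$, so it suffices to construct examples in $C(\btd)$.

Suppose that $u\in C(\btd)$ is real-valued and that
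\begin{equation}\label{eq:u}
\norm u_X\ls1,\qquad u(0)=0,\qquad u(\ell\mathbf e_1)\ge\delta
\end{equation}
for some $\ell>0$. Then $f=\delta+iu$ satisfies $\norm f_X\ls1$, and $h=1/f$ satisfies $\norm h_\infty=h(0)=1/\delta$ and $\abs{h(\ell\mathbf e_1)}\le1/(\sqrt2\,\delta)$. For every $T>0$, \eqref{eq:bernstein} gives
\[
\frac1{4\delta}\le\norm{\Delta_{\ell\mathbf e_1}h}_\infty
\le C\sum_{2^j\le T}\ell2^j\norm{h_j}_\infty+2\sum_{2^j>T}\norm{h_j}_\infty
\le C'\Bigl(\frac{\ell T}\delta+T^{-r}\norm h_{\Lambda^\infty_r}\Bigr).
\]
With $T=1/(8C'\ell)$ and \eqref{eq:sandwich} we conclude that
\[
\norm{1/f}_X\gs\delta^{-1}\ell^{-r}.
\]
We may divide $f$ by a constant to get $\norm f_X\le1$. It is therefore enough to satisfy \eqref{eq:u} with $\ell^{-r}\gs\delta^{-1}g_{p,r}(1/\delta)$ for small $\delta$. The following functions depend only on $x=x_1$. We use that $\sin2\pi y\ge4y$ for $0\le y\le1/4$.

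\emph{The case $r<1$.} Take $u=\delta\sin2\pi nx$ with $n=\lfloor\delta^{-1/r}\rfloor$, and $\ell=1/(4n)$. Then $\norm u_{\Lambda^1_r}\ls\delta n^r\le1$.

\emph{The case $r>1$.} Take $u=\sin2\pi x$ and $\ell=\delta/4$. By \eqref{eq:sandwich} these first two examples work for every $X$ of order $r$.

\emph{The case $X=\Lambda^p_1$.} Let $n=\lfloor\log_2(1/\delta)\rfloor$ and
\[
u=n^{-1/p}\sum_{j=1}^n2^{-j}\sin(2\pi2^jx),\qquad\ell=\tfrac14\,\delta\,n^{1/p-1}.
\]
The $j$th term is the $j$th block of $u$, so $\norm u_{\Lambda^p_1}=1$. As $2^n\ell\le1/4$, we get $u(\ell\mathbf e_1)\ge4\ell n^{1-1/p}=\delta$.

\emph{The case $X=\mP_1$.} Let $n=\lfloor1/\delta\rfloor$ and
\[
u=\sum_{k=1}^n\frac{\sin2\pi kx}{k\sqrt{1+4\pi^2k^2}},\qquad\ell=\frac{2\delta}{\log n}.
\]
Then $\norm u_{\mP_1}=\norm{\sum_{k\le n}k^{-1}\sin2\pi kx}_\infty$, and it is classical that these sums are uniformly bounded. If $\log n\ge8$, then $n\ell\le1/4$ and $u(\ell\mathbf e_1)\ge\sum_{k\le n}4\ell/(7k)\ge\delta$.
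\end{proof}

\subsection{Application to Weighted Matrix Algebras}
We first consider weighted versions of the non-solid algebra $\mB_2$. For a symbol $m$ let $m\circ A$ be the matrix with the entries $m(k-l)A(k,l)$. The matrix entries are functionals in $(\mB_2)'_\chi$, so $(\mG_m*Y)(k,l)=Y(k,l)/m(k-l)$. Hence $\norm A_{\mP_m}=\norm{m\circ A}_{2\to2}$, and Theorem~\ref{thm:main} reads as follows.

\begin{cor}
For every symbol $m$ of order $r>0$ the matrices $A$ with $m\circ A\in\mB_2$ form an inverse-closed subalgebra of $\mB_2$. If such a matrix is invertible on $\ell^2$ with condition number $\kappa$, then
\[
\norm{m\circ A^{-1}}_{2\to2}\ls g_{\infty,r}(\kappa)\,\norm{A^{-1}}_{2\to2}^2\,\norm{m\circ A}_{2\to2}.
\]
\end{cor}

The Schur algebras are not smoothness spaces over $\mB_q$ in the sense of Definition~\ref{def:E}. Nevertheless they can be treated by applying the results above in several ambient algebras.

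\begin{thm}\label{thm:schur}
Let $1\le p,q\le\infty$ and $r>d/p'$.
\begin{enumerate}
\item There are constants $C$ and $\nu$, depending only on $d$, $p$ and $r$, such that for $0<\delta\le1$
\[
\norm A_{\mS^p_r}\le1\ \text{ and }\ \norm{A^{-1}}_{q\to q}\le1/\delta\quad\text{imply}\quad\norm{A^{-1}}_{\mS^p_r}\le C\delta^{-\nu}.
\]
\item If $q=2$ and $r\ge d/p'+1+d/2$, one can take
\[
\nu=1+r+d\,(1/p-1/2)_+ .
\]
\item If $q=2$, no exponent smaller than the one in \textup{(2)} is possible, for any $r>d/p'$.
\end{enumerate}
\end{thm}

The proof is given in Appendix~\ref{app:schur}.

\begin{rems}
(1) For the Jaffard algebra ($p=\infty$) and $r>d+1$ the upper bound with $\nu=r+1$ is due to Shin and Sun \cite{SS19}. Their example shows that the exponent cannot be lowered by more than one. By part (3) it cannot be lowered at all.

(2) The exponent that our proof gives in part (1) is large. We do not determine the optimal one outside the range of part (2).
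\end{rems}

\appendix

\section{Proof of the Linearization}\label{app:lin}

Fix the numbers
\[
s=r-\tfrac13\min(r,1),\qquad\eta=\min(s,1),\qquad\sigma=s+\eta .
\]
Then $0<s<r<\sigma$. Fix also an integer $n\ge2$ with $n\eta\ge\sigma$, and put $D=n\max(s,1)$, so that $D\ge\sigma$. Polynomials have coefficients in $\mA$.

\begin{lem}\label{lem:taylor}
Let $a\in\Lambda^\infty_r(\mA)$, $\rho=\rho_J(a)$, and $F(u)=\Delta_{2^{-J}u}\,a$ for $u\in\brd$. There is a polynomial $P$ such that
\begin{align*}
&\norm{F(u)-P(u)}\ls\rho\abs u^s,\qquad\norm{F(u)}+\norm{P(u)}\ls\rho\abs u^\eta&&\text{for }\abs u\le1,\\
&\norm{F(u)}+\norm{P(u)}\ls\rho\abs u^{\max(s,1)}&&\text{for }\abs u\ge1 .
\end{align*}
\end{lem}

\begin{proof}
Put $\lambda_j=2^{j-J}$, $k=\lfloor s\rfloor$ and $F_j(u)=\Delta_{2^{-J}u}\,a_j$. Then $F=\sum_jF_j$, and \eqref{eq:bernstein} gives
\[
\norm{D^\alpha F_j(u)}\le C_\alpha\lambda_j^{\abs\alpha}\norm{a_j}.
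\]
Let $P_j$ be the Taylor polynomial of $F_j$ of degree $k$ at $0$. It has no constant term. For $1\le\abs\alpha\le k$ we have $\abs\alpha<r$, and therefore
\[
\sum_j\lambda_j^{\abs\alpha}\norm{a_j}\le\sum_{j\le J}\lambda_j\norm{a_j}+\rho\sum_{j>J}\lambda_j^{\abs\alpha-r}\ls\rho .
\]
So $P=\sum_jP_j$ is a polynomial of degree at most $k$ with $P(0)=0$, whose coefficients have norm $\ls\rho$. If $s<1$, then $P=0$. This proves the bounds for $P$.

If $\lambda_j\abs u\le1$, Taylor's theorem gives $\norm{F_j(u)-P_j(u)}\ls(\lambda_j\abs u)^{k+1}\norm{a_j}$. Otherwise we estimate $F_j$ and $P_j$ separately and get the bound $(\lambda_j\abs u)^k\norm{a_j}$. In both cases the bound is at most $(\lambda_j\abs u)^s\norm{a_j}$. For $j\le J$ and $\abs u\le1$ we are in the first case, and the bound is also at most $\lambda_j\abs u^s\norm{a_j}$. Thus, for $\abs u\le1$,
\[
\norm{F(u)-P(u)}\ls\abs u^s\Bigl(\sum_{j\le J}\lambda_j\norm{a_j}+\rho\sum_{j>J}\lambda_j^{s-r}\Bigr)\ls\rho\abs u^s .
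\]
This implies $\norm{F(u)}\ls\rho\abs u^\eta$ for $\abs u\le1$. Finally, for $\abs u\ge1$ we use $\Delta_{Lt}a=\sum_{i=0}^{L-1}\psi_{it}(\Delta_ta)$ with $L=\lceil\abs u\rceil$. It shows that $\norm{F(u)}\le M_\Psi L\norm{F(u/L)}\ls\rho\abs u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Suppose that $R\colon\brd\to\mA$ is continuous and that for some polynomial $Q$
\begin{equation}\label{eq:negl}
\norm{R(u)-Q(u)}\ls\gamma\,(\abs u^\sigma+\abs u^D)\qquad\text{for all }u\in\brd .
\end{equation}
By \eqref{eq:moments}, $K_j$ annihilates $Q$ for $j>J$. Since $D\ge\sigma$, we obtain
\begin{equation}\label{eq:negl2}
\begin{split}
\Bigl\lVert\int K_j(t)R(-2^Jt)\,dt\Bigr\rVert
&\ls\gamma\int\abs{K_j(t)}\bigl(\abs{2^Jt}^\sigma+\abs{2^Jt}^D\bigr)\,dt\\
&\ls\gamma\,2^{jr}2^{-(j-J)\sigma}.
\end{split}
\end{equation}
Below we abbreviate $\psi=\psi_{2^{-J}u}$. The functions $F$ and $P$ belong to $a$ as in Lemma~\ref{lem:taylor}.

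(1) Let $\tilde F$ and $\tilde P$ be the corresponding functions for $b$, and set
\[
R=\psi(ab)-\psi(a)b-a\psi(b)=F\tilde F-ab,\qquad Q=P\tilde P-ab .
\]
Then $R-Q=(F-P)\tilde F+P(\tilde F-\tilde P)$, and Lemma~\ref{lem:taylor} gives \eqref{eq:negl} with $\gamma=\rho_J(a)\rho_J(b)$. The integral in \eqref{eq:negl2} equals $K_j*(ab)-(K_j*a)b-a(K_j*b)$.

(2) After scaling we may assume that $b=a^{-1}$ has norm $1$ and that $\rho_J(a)\le1$. By \eqref{eq:quot}, $b\in C(\mA)$ and $\psi(b)=b-bF\psi(b)$. Substituting this identity into itself we get the finite expansion
\[
\psi(b)=\sum_{k=0}^{n-1}(-bF)^kb+(-bF)^n\psi(b).
\]
As $b\psi(a)b=b+bFb$, the term of first order cancels in
\[
R:=\psi(b)+b\psi(a)b=2b+\sum_{k=2}^{n-1}(-bF)^kb+(-bF)^n\psi(b).
\]
We compare $R$ with the polynomial $Q=2b+\sum_{k=2}^{n-1}(-bP)^kb$.

Let $\abs u\le1$. For $k\ge2$ the difference $(bF)^k-(bP)^k$ is a sum of $k$ products. Each of them contains one factor $b(F-P)$ and $k-1\ge1$ factors $bF$ or $bP$. Its norm is therefore $\ls\abs u^{s+\eta}=\abs u^\sigma$. Since $\norm{\psi(b)}\le M_\Psi$, the last term of $R$ has norm $\ls\abs u^{n\eta}\le\abs u^\sigma$.

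For $\abs u\ge1$ every term of $R$ and of $Q$ has norm $\ls\abs u^D$. So \eqref{eq:negl} holds with $\gamma=1$. The integral in \eqref{eq:negl2} equals $K_j*b+b(K_j*a)b$, and the proof is complete.
\end{proof}

\section{Norm Control in Schur Algebras}\label{app:schur}

We prove Theorem~\ref{thm:schur}. Two of the devices are borrowed. The passage between different $\ell^q$-spaces in small steps is used for stability bounds in \cite{ABK08,Tes10,SS19}. The combination of banded approximation with a Neumann series goes back to Baskakov \cite{Bas97}.

Throughout, $\norm A_{\mS^p_r}\le1$, $s=r-d/p'>0$ and $\beta=1/\delta\ge1$. By Lemma~\ref{lem:matrix}(2), $A$ is a limit of banded matrices in $\mS$. Hence it is a continuous element of $\mS$ and of each $\mB_q$. The same lemma gives
\begin{equation}\label{eq:Ablocks}
\norm{\varphi_j*A}_\mS\ls2^{-js},\qquad\norm{A-A^W}_\mS\ls W^{-s}.
\end{equation}
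We will also use that $\varphi_j*B$ has bandwidth $2^{j+1}$, and that $g_{p,r}(\kappa)\le\kappa^r$.

\begin{lem}\label{lem:neumann}
Suppose that $A^W$ has an inverse $B\in\mS\cap\mS^p_r$ with $\norm B_\mS\norm{A-A^W}_\mS\le1/2$. Then $\norm{A^{-1}}_{\mS^p_r}\ls\norm B_{\mS^p_r}+\norm B_\mS^2$.
\end{lem}

\begin{proof}
With $T=A-A^W$ we have $\norm T_{\mS^p_r}\le1$ and $A^{-1}=\sum_{n\ge0}(-BT)^nB$. By Lemma~\ref{lem:matrix}(3) the $n$th term has $\mS^p_r$-norm at most
\[
(2n+1)^r\bigl((n+1)2^{-n}\norm B_{\mS^p_r}+n2^{1-n}\norm B_\mS^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}\,\textup{(1)}]
Assume that $\norm{A^{-1}}_{q_1\to q_1}\le\beta_1$ for some $q_1$ and some $\beta_1\ge1$. By \eqref{eq:Ablocks}, $A$ has norm $\ls1$ in $\Lambda^\infty_s(\mB_{q_1})$. Theorem~\ref{thm:main} yields
\[
\norm{\varphi_j*A^{-1}}_{q_1\to q_1}\ls\beta_1^{s+2}2^{-js}.
\]
If $d\abs{1/q_1-1/q_2}\le s/2$, we can apply Lemma~\ref{lem:matrix}(1) to each block and sum over $j$. It follows that the matrix $A^{-1}$ lies in $\mB_{q_2}$, with $\norm{A^{-1}}_{q_2\to q_2}\ls\beta_1^{s+2}$. Starting from $q$, we reach each of the exponents $1$ and $\infty$ in at most $k=\lceil2d/s\rceil$ such steps. Thus
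\[
\norm{A^{-1}}_\mS\le\gamma:=C\beta^{(s+2)^k}
\]
with a constant $C\ge1$.

By \eqref{eq:Ablocks} there is a $W\asymp\gamma^{1/s}$ with $\norm{A-A^W}_\mS\le1/(4\gamma)$. Then $A^W$ has an inverse $B$ in $\mS$, and $\norm B_\mS\le2\gamma$. Moreover, $\norm{A^W}_\mS\ls1$ and $\norm{A^W}_{\Lambda^1_r(\mS)}\ls W^r$. We apply Theorem~\ref{thm:main} in the algebra $\mS$ and obtain
\[
\norm B_{\mS^p_r}\le\norm B_{\mS^1_r}\ls\sum_j2^{jr}\norm{\varphi_j*B}_\mS\ls\gamma^{r+2}W^r .
\]
Lemma~\ref{lem:neumann} now gives $\norm{A^{-1}}_{\mS^p_r}\ls\gamma^{r+2+r/s}$, which is a power of $\beta$ times a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}\,\textup{(2)}]
Now $s\ge1+d/2$. Let $\Gamma\ge1$ be a large constant, and let $W=2^J$ be the smallest power of two with $W\ge\Gamma\beta$. By \eqref{eq:Ablocks}, $\norm{A-A^W}_{2\to2}\ls1/(\Gamma\beta)$. For large $\Gamma$ the matrix $A^W$ therefore has an inverse $B$ with $\norm B_{2\to2}\le2\beta$.

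We use Proposition~\ref{prop:lin}(2) in $\mB_2$ for the element $A^W$ and the Bessel symbol of order $r+d$. The blocks $\varphi_j*A^W$ vanish for $j>J$. As $s>1$, \eqref{eq:Ablocks} gives
\[
\rho_J(A^W)\ls2^{-J}\sum_{j\le J}2^{j(1-s)}\ls1/(\Gamma\beta),
\]
so the hypothesis holds for large $\Gamma$. Since $K_j*A^W=0$ for $j>J$, the proposition and \eqref{eq:blocks} show that
\[
\norm{\varphi_j*B}_{2\to2}\ls\beta\,2^{-(j-J)_+(r+d)}\qquad(j\ge0),
\]
with a constant independent of $\Gamma$. For $j\le J$ this is just the trivial bound. Summing the second inequality of Lemma~\ref{lem:matrix}(1) over $j$, we get
\[
\norm B_{\mS^p_r}\ls\beta\,W^{r+d(1/p-1/2)_+},\qquad\norm B_\mS\ls\beta\,W^{d/2}.
\]
In particular,
\[
\norm B_\mS\norm{A-A^W}_\mS\ls\beta W^{d/2-s}\le1/\Gamma .
\]
We fix $\Gamma$ so large that Lemma~\ref{lem:neumann} applies. Then $\norm{A^{-1}}_{\mS^p_r}\ls\beta^\nu+\beta^{2+d}$ with $\nu$ as in the statement. Finally,
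\[
\nu\ge1+r+d/p-d/2=1+s+d/2\ge2+d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}\,\textup{(3)}]
For every large $L\in\bn$ we construct a matrix $A$ of bandwidth one with entries of modulus at most one, so that $\norm A_{\mS^p_r}\ls1$, and with
\[
\norm{A^{-1}}_{2\to2}\ls L,\qquad\norm{A^{-1}}_{\mS^p_r}\gs L^{1+r+d(1/p-1/2)_+}.
\]

\emph{The case $p\ge2$.} For $0\le k\le L$ put $u_k=v_k=1$, except that $v_0=u_L=\sqrt L$. Identify $k$ with $k\mathbf e_1$. On this segment let the nonzero entries of $A$ be
\[
A(k,k)=\frac1{u_kv_k},\qquad A(k+1,k)=-\frac1{u_kv_{k+1}},
\]
and let $A$ be the identity on the rest of $\bzd$. On the segment, $A^{-1}(k,l)=u_kv_l$ for $k\ge l$, and $A^{-1}(k,l)=0$ for $k<l$. The Hilbert-Schmidt norm of this block is at most $\norm u_2\norm v_2=2L$. On the other hand $A^{-1}(L,0)=L$, and so $\norm{A^{-1}}_{\mS^p_r}\ge L^{1+r}$.

\emph{The case $p<2$.} We turn $\Omega=\{0,\dots,L-1\}^d$ into a tree with root $0$. The parent $\pi(x)$ of $x\ne0$ is obtained by lowering the last nonzero coordinate of $x$ by one. Let $n(x)$ be the number of descendants of $x$, including $x$. Let $S$ be the matrix whose only nonzero entries are
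\[
S(x,\pi(x))=\sqrt{n(x)/n(\pi(x))},\qquad x\in\Omega\setminus\{0\}.
\]
The columns of $S$ have disjoint supports and $\ell^2$-norm at most one, and $S^{dL}=0$. Hence $\norm S_{2\to2}\le1$ and $\norm{(I-S)^{-1}}_{2\to2}\le dL$.

The $0$th columns of the powers $S^k$ have disjoint supports. So the $0$th column of $(I-S)^{-1}$ has $\ell^2$-norm at most $\sqrt{dL}$. Its entry at $x\in\Omega$ is $\sqrt{n(x)/L^d}$.

Let $V$ be the diagonal matrix with $V(0,0)=\sqrt L$ and all other diagonal entries equal to one, and put $A=V^{-1}(I-S)$. Then $A^{-1}=(I-S)^{-1}V$ and
\[
\norm{A^{-1}}_{2\to2}\le dL+\sqrt L\sqrt{dL}\le2dL .
\]
If $x\in\Omega$ and $L/4\le x_d\le L/2$, then the points $x+k\mathbf e_d$ with $0\le k<L-x_d$ are descendants of $x$. Thus $n(x)\ge L/2$ and $A^{-1}(x,0)\ge L^{1-d/2}/\sqrt2$. There are $\gs L^d$ such points, and they satisfy $\abs x\ge L/4$. Consequently $\norm{A^{-1}}_{\mS^p_r}\gs L^{r+1-d/2+d/p}$.
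\end{proof}

\end{document}
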